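\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bfz}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dif}{\,\mathrm d}

\begin{document}

\title[A short proof of the LDP in the sparse regime]{A short proof of the large deviation principle for geometric point processes in the sparse regime}
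\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch and Owada proved a large deviation principle for the point process of isolated $k$-point clusters of a Poisson or binomial sample in the sparse regime, with a relative entropy as rate function. We give a short proof of their theorem. The logarithmic Laplace functional is computed directly, by applying the Mecke formula twice under an exponential tilt, and the G\"artner--Ellis theorem then gives the result. No block decomposition, Poisson approximation, coupling or exponential equivalence is needed. The proof also covers inhomogeneous samples with a bounded density.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the main theorem of Hirsch and Owada \cite{HO}, which describes the large deviations of small clusters in a sparse random point cloud. Recall from \cite{DZ} that random elements $(\zeta_n)_{n\ge1}$ of a topological space satisfy a \emph{large deviation principle (LDP)} with rate $a_n\to\infty$ and lower semicontinuous \emph{rate function} $I\ge0$ if
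$$
\liminf_{n\to\infty}\frac1{a_n}\log\P(\zeta_n\in G)\ge-\inf_G I,\qquad
\limsup_{n\to\infty}\frac1{a_n}\log\P(\zeta_n\in F)\le-\inf_F I
$$
for all open $G$ and closed $F$. The rate function is \emph{good} if its sublevel sets are compact.

Take a Poisson point process of intensity $n$ on $[0,1]^d$, and radii $r_n$ in the \emph{sparse regime} $nr_n^d\to0$. A \emph{cluster} is a set of $k$ points of the process that has diameter at most $r_nL$ and lies at distance at least $r_nt$ from all other points. The number of clusters is of order $\rho_{k,n}=n^kr_n^{d(k-1)}$. Theorem 2.1 of \cite{HO} states that if $\rho_{k,n}\to\infty$, the empirical measure of the cluster shapes satisfies an LDP with rate $\rho_{k,n}$, and that the rate function is the one for a Poisson process of shapes. This result has since been applied to lower tails of more general functionals in \cite{HW}.

The proof in \cite{HO} cuts the unit cube into $\rho_{k,n}$ blocks. The clusters in each block are compared with a Poisson process by the approximation theorem of \cite{DST}. A maximal coupling and exponential moment bounds turn this comparison into an exponential equivalence, so that Cram\'er's theorem in Polish spaces can be used. A second exponential equivalence deals with the block boundaries, and a third with binomial input. The same scheme is followed for nearest neighbor balls in \cite{HKO} and for clusters of moving particles in \cite{Duan}. The G\"artner--Ellis theorem appears in the recent work \cite{HOdense} on the dense regime, where it is applied to a blocked count after a Poisson approximation. It also appears, together with exponential equivalence, in the study of moderate deviations in \cite{ST}.

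Our proof works with the original process throughout. Let $S$ be the sum of a bounded function over all clusters. The derivative of $\log\E[e^{\theta S}]$ is the mean of $S$ under the law tilted by $e^{\theta S}$. Adding a point changes $S$ by a bounded amount, so the tilt raises the intensity by at most a constant factor. Hence \emph{the tilted process is still sparse}. A $k$-tuple inserted by the Mecke formula therefore finds its neighborhood empty with probability $1-O(nr_n^d)$, and on that event its effect on $S$ is explicit. The whole Laplace functional is thus obtained from a first moment calculation.

The ingredients are not new. Derivatives of logarithmic Laplace transforms of geometric functionals were studied through Gibbs modifications of the Poisson process by Baryshnikov, Eichelsbacher, Schreiber and Yukich \cite{BESY}, who obtained moderate deviations in the critical regime by means of cumulants. The tilted Mecke formula \eqref{e:tilted} is a case of the Georgii--Nguyen--Zessin equation \cite{Georgii,NZ}. Packing bounds such as Lemma \ref{l:geom}$(i)$ are standard for component counts; see for instance \cite{Bachmann,HO}. What we add is the observation that in the sparse regime a bound on the intensity of the tilted process is enough, and nothing about its correlations is required.

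The paper is organized as follows. Section \ref{sec:model} states the results of \cite[Section 2]{HO}, and Section \ref{sec:appl} records two further consequences of our argument. All proofs are in Section \ref{sec:proofs}. Apart from basic measure theory, they rely on two textbook results, the Mecke formula and the G\"artner--Ellis theorem, both of which are stated there.

We close with a comment on scope. We do not revisit the applications in \cite{HO} to unbounded functionals, persistent Betti numbers and Morse critical points. Also, our error term has order $nr_n^d$, so the argument, like the original one, does not extend to the critical regime.

\section{Model and main results}\label{sec:model}

Fix integers $d\ge1$, $k\ge2$ and real numbers $0<t<L$. Let $\Pn$ be a Poisson point process of intensity $n$ on $Q:=[0,1]^d$, and let $r_n>0$ satisfy
\begin{equation}\label{e:sparse}
\rho_{k,n}:=n^kr_n^{d(k-1)}\to\infty,\qquad nr_n^d\to0,\qquad\text{as }n\to\infty.
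\end{equation}
For finite sets $\Y\subset\X\subset\R^d$, put
\begin{align*}
c_n(\Y,\X;t)&:=\one\big\{\|y-z\|\ge r_nt\text{ for all }y\in\Y,\ z\in\X\setminus\Y\big\},\\
s_n(\Y,\X;t)&:=c_n(\Y,\X;t)\,\one\{\diam(\Y)\le r_nL\}.
\end{align*}
We call $\Y$ a \emph{cluster} of $\X$ if $|\Y|=k$ and $s_n(\Y,\X;t)=1$. Distinct clusters may overlap.

Each $k$-point set $\Y$ is given a \emph{center} $\ell(\Y)\in\R^d$, where $\ell$ is measurable and $\ell(x+r\Y)=x+r\ell(\Y)$ for $x\in\R^d$, $r>0$. The \emph{shape} $\overline\Y\in(\R^d)^k$ is the set $\Y-\ell(\Y)$, listed in lexicographic order. A tuple is read as the set of its entries whenever a function of sets is applied to it. Let $E\subset(\R^d)^k$ be a closed set containing $\overline\Y$ whenever $\diam(\Y)\le L$, and let $M_+(E)$ be the space of finite measures on $E$ with the weak topology. We write $\nu(f):=\int_Ef\dif\nu$.

If $\ell(\Y)$ is the lexicographically smallest point of $\Y$, then $E$ can be taken compact, as in \cite{HO}. The other center proposed there is the circumcenter, which we extend to degenerate sets by the first rule. It gives unbounded shapes when $3\le k\le d+1$, and for this reason we do not require $E$ to be compact.

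The object of study is the random measure
\begin{equation}\label{e:xi}
\xi_{k,n}:=\frac1{\rho_{k,n}}\sum_{\Y\subset\Pn,\,|\Y|=k}s_n(\Y,\Pn;t)\,\delta_{r_n^{-1}\overline\Y}\in M_+(E).
\end{equation}
For Borel sets $A\subset E$ and bounded measurable $f:E\to\R$, define
\begin{align*}
\tau_k(A)&:=\frac1{k!}\int_{(\R^d)^{k-1}}\one\big\{\diam(\bfz_d,\by)\le L,\ \overline{(\bfz_d,\by)}\in A\big\}\dif\by,\\
\Lambda_k(f)&:=\int_E(e^f-1)\dif\tau_k,
\end{align*}
where $\bfz_d$ is the origin of $\R^d$. The measure $\tau_k$ is finite. The next three statements are Theorem 2.1, Proposition 2.2 and Corollary 2.3 of \cite{HO}. They are proved in Section \ref{sec:proof.main}.

\begin{theorem}\label{t:main}
Under \eqref{e:sparse}, $(\xi_{k,n})_{n\ge1}$ satisfies an LDP in $M_+(E)$ with rate $\rho_{k,n}$ and good rate function
\begin{equation}\label{e:rate}
\Lambda_k^*(\nu):=\sup_{f\in C_b(E)}\big\{\nu(f)-\Lambda_k(f)\big\},
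\end{equation}
where $C_b(E)$ denotes the bounded continuous functions on $E$.
\end{theorem}

The \emph{relative entropy} of $\nu\in M_+(E)$ with respect to $\tau_k$ is
$$
H_k(\nu|\tau_k):=\int_E\log\frac{\mathrm d\nu}{\mathrm d\tau_k}\dif\nu-\nu(E)+\tau_k(E)
$$
if $\nu\ll\tau_k$, and $H_k(\nu|\tau_k):=\infty$ otherwise.

\begin{proposition}\label{p:entropy}
For all $\nu\in M_+(E)$, we have $\Lambda_k^*(\nu)=H_k(\nu|\tau_k)$.
\end{proposition}

Finally, let $X_1,X_2,\dots$ be independent and uniform on $Q$, and put $\B_m:=\{X_1,\dots,X_m\}$. Define $\xi_{k,n}^{\mathsf B}$ by \eqref{e:xi} with $\B_n$ in place of $\Pn$.

\begin{corollary}\label{c:binomial}
Theorem \ref{t:main} also holds for $(\xi_{k,n}^{\mathsf B})_{n\ge1}$.
\end{corollary}

\section{Large deviation principles for geometric functionals and inhomogeneous samples}\label{sec:appl}

Our calculation does not use continuity of the test function, so it applies directly to sums over clusters. Let $H:(\R^d)^k\to\R^m$ be bounded, measurable, symmetric and translation invariant, and suppose that $H$ vanishes on tuples of diameter greater than $L$. Put
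$$
T_{k,n}:=\sum_{\Y\subset\Pn,\,|\Y|=k}H(r_n^{-1}\Y)\,c_n(\Y,\Pn;t).
$$
The following is the LDP behind \cite[Theorem 3.3]{HO}, for bounded $H$ and a single isolation radius.

\begin{corollary}\label{c:functional}
Under \eqref{e:sparse}, $(T_{k,n}/\rho_{k,n})_{n\ge1}$ satisfies an LDP in $\R^m$ with rate $\rho_{k,n}$ and good rate function
$$
I_k(\bx):=\sup_{\ba\in\R^m}\Big\{\langle\ba,\bx\rangle-\frac1{k!}\int_{(\R^d)^{k-1}}\big(e^{\langle\ba,H(\bfz_d,\by)\rangle}-1\big)\dif\by\Big\}.
$$
The same holds with $\B_n$ in place of $\Pn$.
\end{corollary}

\begin{example}[Component counts]
Let $\Gamma$ be a connected graph on $k$ vertices and $L=kt$. Let $H(\Y)$ be the indicator that the geometric graph on $\Y$ with radius $t$ is isomorphic to $\Gamma$. Then $T_{k,n}$ is almost surely the number of components isomorphic to $\Gamma$ in the geometric graph on $\Pn$ with radius $r_nt$.
\end{example}

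Since there are no blocks that must be identically distributed, homogeneity is not needed either. This extension was left for future work in \cite{HO}.

\begin{corollary}\label{c:inhom}
Let $p$ be a bounded probability density on $\R^d$. Suppose that $\Pn$ has intensity function $np$ and that the $X_i$ have density $p$. Then the results of Section \ref{sec:model} hold with $\tau_k$ multiplied by $\int_{\R^d}p(x)^k\dif x$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

We first state the two results that we use.

\smallskip
\noindent\textbf{Mecke formula} \cite[Theorem 4.4]{LP}. For $j\ge1$ and measurable $u\ge0$,
$$
\E\Big[\sum_{\Y\subset\Pn,\,|\Y|=j}u(\Y,\Pn)\Big]=\frac{n^j}{j!}\int_{Q^j}\E\big[u(\bx,\Pn\cup\bx)\big]\dif\bx.
$$
By linearity, this extends to signed $u$ if both sides are finite for $|u|$.

\smallskip
\noindent\textbf{G\"artner--Ellis theorem} \cite[Corollary 4.6.14]{DZ}. Let $\zeta_n$ be random elements of a locally convex Hausdorff space $V$, and let $a_n\to\infty$. Suppose that
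$$
\Lambda(\lambda):=\lim_{n\to\infty}a_n^{-1}\log\E\big[e^{a_n\lambda(\zeta_n)}\big]
$$
exists, is finite and is Gateaux differentiable on the dual $V^*$. Suppose also that $(\zeta_n)$ is \emph{exponentially tight}: for each $b>0$ there is a compact $\mathcal K\subset V$ with $\limsup_n a_n^{-1}\log\P(\zeta_n\notin\mathcal K)\le-b$. Then $(\zeta_n)$ satisfies an LDP with rate $a_n$ and good rate function $v\mapsto\sup_{\lambda\in V^*}\{\lambda(v)-\Lambda(\lambda)\}$. For $V=\R^m$, exponential tightness need not be assumed \cite[Theorem 2.3.6]{DZ}.

\subsection{Proofs of Theorem \ref{t:main}, Proposition \ref{p:entropy}, and Corollary \ref{c:binomial}}\label{sec:proof.main}

The theorem will follow from the next proposition on the functional
$$
\Lambda_{k,n}(f):=\rho_{k,n}^{-1}\log\E\big[e^{\rho_{k,n}\xi_{k,n}(f)}\big].
$$

\begin{proposition}\label{p:laplace}
$(i)$ For every bounded measurable $f:E\to\R$, we have $\Lambda_{k,n}(f)\to\Lambda_k(f)$.

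\noindent $(ii)$ For every $a>0$ there is $C_a<\infty$ such that $\Lambda_{k,n}(a\one_A)\le C_a\tau_k(A)$ for all $n$ and all Borel sets $A\subset E$.
\end{proposition}

Fix a bounded measurable $f$. For a $k$-point set $\Y$, let $f_n(\Y):=f(r_n^{-1}\overline\Y)$ if $\diam(\Y)\le r_nL$, and $f_n(\Y):=0$ otherwise. For finite sets $\X,\Z\subset\R^d$, define
$$
S(\X):=\sum_{\Y\subset\X,\,|\Y|=k}f_n(\Y)\,c_n(\Y,\X;t),\qquad D_\Z S(\X):=S(\X\cup\Z)-S(\X).
$$
Thus $S(\X)$ is the sum of $f_n$ over the clusters of $\X$, and $S(\Pn)=\rho_{k,n}\xi_{k,n}(f)$. Let $W_x$ be the closed ball with center $x$ and radius $2r_nL$. The constant $K$ below, and all constants in $O(\cdot)$, depend only on $d,k,t,L$ and $\|f\|_\infty$. All the geometry we need is in the following lemma.

\begin{lemma}\label{l:geom}
There is $K<\infty$ such that the following holds for all $n$, all finite $\X\subset\R^d$ and all $x\in\R^d$.

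\noindent $(i)$ $|D_xS(\X)|\le K$.

\noindent $(ii)$ If $\X\cap W_x=\emptyset$ and $\Y$ is a finite set with $x\in\Y$ and $\diam(\Y)\le r_nL$, then $c_n(\Y,\X\cup\Y;t)=1$ and $D_\Y S(\X)=S(\Y)$.
\end{lemma}

\begin{proof}
$(i)$ Cover $W_x$ by $M=M(d,L/t)$ sets of diameter less than $r_nt$, and let $\Z$ be any finite set. If a covering set meets a cluster of $\Z$, then by isolation all its points from $\Z$ belong to that cluster, so there are at most $k$ of them. Hence at most $kM$ points of $W_x$ belong to clusters of $\Z$, and $W_x$ contains at most $\binom{kM}k$ clusters of $\Z$.

A set that is a cluster of exactly one of $\X$ and $\X\cup\{x\}$ has a point within distance $r_nt$ of $x$, possibly $x$ itself. It is therefore contained in $W_x$. So we may take $K=2\binom{kM}k\|f\|_\infty$.

$(ii)$ The distance between $\X$ and $\Y$ exceeds $r_nL>r_nt$. Hence $\Y$ is isolated, and the clusters of $\X\cup\Y$ are those of $\X$ together with those of $\Y$.
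\end{proof}

\begin{proof}[Proof of Proposition \ref{p:laplace}]
By Lemma \ref{l:geom}$(i)$, $|S(\Pn)|\le K|\Pn|$, so $\psi(\theta):=\log\E[e^{\theta S(\Pn)}]$ is finite and smooth on $\R$. For $\theta\in[0,1]$, let $\P_\theta$ be the probability measure with density $e^{\theta S(\Pn)-\psi(\theta)}$ with respect to $\P$. Then
\begin{equation}\label{e:integrate}
\rho_{k,n}\Lambda_{k,n}(f)=\psi(1)=\int_0^1\psi'(\theta)\dif\theta=\int_0^1\E_\theta[S(\Pn)]\dif\theta.
\end{equation}
For bounded measurable $u$, the Mecke formula applied to $u(\Y,\X)e^{\theta S(\X)-\psi(\theta)}$ reads
\begin{equation}\label{e:tilted}
\E_\theta\Big[\sum_{\Y\subset\Pn,\,|\Y|=j}u(\Y,\Pn)\Big]=\frac{n^j}{j!}\int_{Q^j}\E_\theta\big[u(\bx,\Pn\cup\bx)\,e^{\theta D_\bx S(\Pn)}\big]\dif\bx,
\end{equation}
and $|D_\bx S|\le jK$ by Lemma \ref{l:geom}$(i)$. We use this identity twice.

First take $j=1$ and $u(\Y,\X)=\one\{\Y\subset W_x\}$. This shows that the tilted process is sparse:
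\begin{equation}\label{e:still.sparse}
\P_\theta(\Pn\cap W_x\ne\emptyset)\le\E_\theta\big[|\Pn\cap W_x|\big]\le e^Kn\,\vol(W_x)=O(nr_n^d),\qquad x\in\R^d.
\end{equation}

Next take $j=k$ and $u(\Y,\X)=f_n(\Y)c_n(\Y,\X;t)$, to get
\begin{equation}\label{e:mean}
\E_\theta[S(\Pn)]=\frac{n^k}{k!}\int_{Q^k}f_n(\bx)\,\E_\theta\big[c_n(\bx,\Pn\cup\bx;t)\,e^{\theta D_\bx S(\Pn)}\big]\dif\bx.
\end{equation}
Only tuples $\bx=(x_1,\dots,x_k)$ of distinct points with $\diam(\bx)\le r_nL$ contribute, and for these $S(\bx)=f_n(\bx)$. The random variable in the inner expectation lies in $[0,e^{kK}]$. By Lemma \ref{l:geom}$(ii)$, it equals $e^{\theta f_n(\bx)}$ unless $\Pn$ meets $W_{x_1}$. By \eqref{e:still.sparse}, its expectation is therefore $e^{\theta f_n(\bx)}+O(nr_n^d)$. Since $\int_0^1f_ne^{\theta f_n}\dif\theta=e^{f_n}-1$, we obtain from \eqref{e:integrate} that
\begin{equation}\label{e:expansion}
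\Lambda_{k,n}(f)=\frac{n^k}{k!\,\rho_{k,n}}\int_{Q^k}\Big(e^{f_n(\bx)}-1+O(nr_n^d)\,|f_n(\bx)|\Big)\dif\bx.
\end{equation}

It remains to rescale. Let $g:E\to\R$ be bounded and measurable, and define $g_n$ in the same way as $f_n$. The substitution $\bx=(x,x+r_ny_1,\dots,x+r_ny_{k-1})$ gives
\begin{equation}\label{e:scaling}
\frac{n^k}{k!\,\rho_{k,n}}\int_{Q^k}g_n(\bx)\dif\bx=\frac1{k!}\int_{\{\diam(\bfz_d,\by)\le L\}}g\big(\overline{(\bfz_d,\by)}\big)\,v_n(\by)\dif\by,
\end{equation}
where $v_n(\by):=\vol\{x\in Q:x+r_ny_i\in Q\text{ for all }i\}$. We have $0\le v_n\le1$ and $v_n\to1$ pointwise. Hence \eqref{e:scaling} converges to $\tau_k(g)$, and it is at most $\tau_k(g)$ if $g\ge0$.

Taking $g=e^f-1$ and $g=|f|$, we deduce $(i)$ from \eqref{e:expansion} and $nr_n^d\to0$. If we instead bound the inner expectation in \eqref{e:mean} by $e^{kK}$, we get $\Lambda_{k,n}(f)\le e^{kK}\tau_k(|f|)$, which gives $(ii)$.
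\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $V$ be the space of finite signed measures on $E$, with the topology generated by the maps $\nu\mapsto\nu(f)$, $f\in C_b(E)$. It is locally convex and Hausdorff, and these maps form its dual. By Proposition \ref{p:laplace}$(i)$, the limit in the G\"artner--Ellis theorem is $\Lambda_k$. This functional is finite, and its derivative at $f$ in direction $g$ is $\tau_k(ge^f)$.

For exponential tightness, Markov's inequality and Proposition \ref{p:laplace}$(ii)$ give
\begin{equation}\label{e:markov}
\P\big(\xi_{k,n}(A)>b\big)\le e^{-\rho_{k,n}(ab-C_a\tau_k(A))},\qquad a,b>0.
\end{equation}
If $E$ is compact, so is $\{\nu\in M_+(E):\nu(E)\le b\}$, and it suffices to take $A=E$ and $a=1$. In general, we argue as in \cite[Lemma 6.2.6]{DZ} and choose compact sets $E_j\subset E$ with $C_{j^2}\tau_k(E\setminus E_j)\le1$. By Prohorov's theorem,
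$$
\mathcal K_b:=\big\{\nu\in M_+(E):\nu(E)\le b,\ \nu(E\setminus E_j)\le1/j\text{ for all integers }j\ge b\big\}
$$
has compact closure. By \eqref{e:markov},
$$
\P(\xi_{k,n}\notin\mathcal K_b)\le e^{-\rho_{k,n}(b-C_1\tau_k(E))}+\sum_{j\ge b}e^{-\rho_{k,n}(j-1)},
$$
and exponential tightness follows because $b$ is arbitrary.

The G\"artner--Ellis theorem now yields the LDP in $V$ with the good rate function \eqref{e:rate}. Since every $\xi_{k,n}$ lies in the closed subset $M_+(E)$, the LDP holds there as well \cite[Lemma 4.1.5]{DZ}.
\end{proof}

The identification of the rate function is standard, and we include it for completeness.

\begin{proof}[Proof of Proposition \ref{p:entropy}]
A bounded measurable function is the $(\nu+\tau_k)$-almost everywhere limit of a uniformly bounded sequence of continuous functions. So the supremum in \eqref{e:rate} may be taken over all bounded measurable $f$. If $\tau_k(A)=0<\nu(A)$ for some $A$, then $f=a\one_A$ with $a\to\infty$ shows that $\Lambda_k^*(\nu)=\infty$. Otherwise $\nu$ has a density $\varphi$, and
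$$
\nu(f)-\Lambda_k(f)=\int_E(\varphi f-e^f+1)\dif\tau_k.
$$
The concave function $s\mapsto\varphi s-e^s+1$ vanishes at $0$. It increases to its supremum $\varphi\log\varphi-\varphi+1$ as $s$ moves from $0$ to $\log\varphi\in[-\infty,\infty)$. The $\tau_k$-integral of this supremum is $H_k(\nu|\tau_k)$, so $\Lambda_k^*(\nu)\le H_k(\nu|\tau_k)$. Equality follows by monotone convergence, taking $f=\max\{-j,\min\{\log\varphi,j\}\}$ and letting $j\to\infty$.
\end{proof}

For binomial input we repeat the calculation, with exchangeability in place of the Mecke formula.

\begin{proof}[Proof of Corollary \ref{c:binomial}]
The proof of Theorem \ref{t:main} used only Proposition \ref{p:laplace}, so it suffices to prove that proposition for $\B_n$, $n\ge k$. Keep the radius $r_n$ and the functional $S$. For $0\le m\le n$ and $\theta\in[0,1]$, put $Z_m:=\E[e^{\theta S(\B_m)}]$, and let $\P_{m,\theta}$ have density $e^{\theta S(\B_m)}/Z_m$. Since the $X_i$ are independent and uniform, we have for $1\le j\le m$ that
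\begin{equation}\label{e:tilted.B}
\begin{split}
&\E_{m,\theta}\Big[\sum_{\Y\subset\B_m,\,|\Y|=j}u(\Y,\B_m)\Big]\\
&\qquad=\binom mj\frac{Z_{m-j}}{Z_m}\int_{Q^j}\E_{m-j,\theta}\big[u(\bx,\B_{m-j}\cup\bx)\,e^{\theta D_\bx S(\B_{m-j})}\big]\dif\bx.
\end{split}
\end{equation}
Lemma \ref{l:geom}$(i)$ gives $Z_{m-j}/Z_m\le e^{jK}$. As in \eqref{e:still.sparse}, the case $j=1$ then shows that
\begin{equation}\label{e:still.sparse.B}
\P_{m,\theta}(\B_m\cap W_x\ne\emptyset)\le e^{2K}n\,\vol(W_x)=O(nr_n^d),\qquad 0\le m\le n.
\end{equation}
Outside this event, $D_xS(\B_m)=S(\{x\})=0$, by Lemma \ref{l:geom}$(ii)$ and because $k\ge2$. Hence
$$
\frac{Z_{m+1}}{Z_m}=\int_Q\E_{m,\theta}\big[e^{\theta D_xS(\B_m)}\big]\dif x=1+O(nr_n^d),\qquad 0\le m<n.
$$
For $m=n$ and $j=k$, the factor before the integral in \eqref{e:tilted.B} is therefore $(1+o(1))n^k/k!$, uniformly in $\theta$, and it never exceeds $e^{kK}n^k/k!$. So \eqref{e:mean} holds for $\E_{n,\theta}[S(\B_n)]$ with this factor in place of $n^k/k!$, and with $\B_{n-k}$ and $\E_{n-k,\theta}$ under the integral. By \eqref{e:still.sparse.B}, the inner expectation is again $e^{\theta f_n(\bx)}+O(nr_n^d)$. This gives \eqref{e:expansion} with a uniform $o(1)$ in place of $O(nr_n^d)$, and hence part $(i)$. Part $(ii)$ follows as before, with $e^{2kK}$ in place of $e^{kK}$.
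\end{proof}

\subsection{Proofs of Corollaries \ref{c:functional} and \ref{c:inhom}}

\begin{proof}[Proof of Corollary \ref{c:functional}]
For $\ba\in\R^m$, let $f_\ba$ be the restriction of $\langle\ba,H\rangle$ to $E$. Then $\langle\ba,T_{k,n}\rangle=\rho_{k,n}\xi_{k,n}(f_\ba)$, and Proposition \ref{p:laplace}$(i)$ gives
$$
\rho_{k,n}^{-1}\log\E\big[e^{\langle\ba,T_{k,n}\rangle}\big]\to\frac1{k!}\int_{(\R^d)^{k-1}}\big(e^{\langle\ba,H(\bfz_d,\by)\rangle}-1\big)\dif\by.
$$
The limit is finite and smooth in $\ba$, so the G\"artner--Ellis theorem in $\R^m$ applies. The same argument works for $\B_n$, since Proposition \ref{p:laplace} was proved for it above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:inhom}]
In Section \ref{sec:proof.main}, replace Lebesgue measure on $Q$ by $p(x)\dif x$. The identities \eqref{e:tilted} and \eqref{e:tilted.B} remain valid, and the bounds \eqref{e:still.sparse} and \eqref{e:still.sparse.B} gain a factor $\|p\|_\infty$. In \eqref{e:scaling} we now have
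$$
v_n(\by)=\int_{\R^d}p(x)\prod_{i=1}^{k-1}p(x+r_ny_i)\dif x\le\|p\|_\infty^{k-1}.
$$
By continuity of translations in $L^1(\R^d)$,
$$
\Big|v_n(\by)-\int_{\R^d}p(x)^k\dif x\Big|\le\|p\|_\infty^{k-1}\sum_{i=1}^{k-1}\|p(\cdot+r_ny_i)-p\|_{L^1}\to0.
$$
Thus Proposition \ref{p:laplace} holds for both inputs with $(\int p^k)\tau_k$ in place of $\tau_k$, and with constants that also depend on $p$. The remaining arguments are unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bachmann}
S.~Bachmann. Concentration for Poisson functionals: component counts in random geometric graphs. arXiv:1506.08191, 2015.

\bibitem{BESY}
Yu.~Baryshnikov, P.~Eichelsbacher, T.~Schreiber and J.~E.~Yukich. Moderate deviations for some point measures in geometric probability. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{44} (2008), 422--446.

\bibitem{DST}
L.~Decreusefond, M.~Schulte and C.~Th\"ale. Functional Poisson approximation in Kantorovich--Rubinstein distance with applications to U-statistics and stochastic geometry. \emph{Ann. Probab.} \textbf{44} (2016), 2147--2197.

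\bibitem{DZ}
A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, New York, 1998.

\bibitem{Duan}
C.~Duan, P.~de Dios Andres, M.~Pandey, M.~A.~Ramos Docampo, B.~St\"adler and C.~Hirsch. Large deviations for sparse systems of moving particles. arXiv:2609.39699, 2026.

\bibitem{Georgii}
H.-O.~Georgii. Canonical and grand canonical Gibbs states for continuum systems. \emph{Comm. Math. Phys.} \textbf{48} (1976), 31--51.

\bibitem{HKO}
C.~Hirsch, T.~Kang and T.~Owada. Large deviations for the volume of $k$-nearest neighbor balls. arXiv:2210.12423, 2022.

\bibitem{HO}
C.~Hirsch and T.~Owada. Large deviation principle for geometric and topological functionals and associated point processes. \emph{Ann. Appl. Probab.} \textbf{33} (2023), 4008--4043. arXiv:2201.07276.

\bibitem{HOdense}
C.~Hirsch and T.~Owada. Large deviation principles for component counts in the dense regime. arXiv:2611.24729, 2026.

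\bibitem{HW}
C.~Hirsch and D.~Willhalm. Lower large deviations for geometric functionals in sparse, critical and dense regimes. arXiv:2304.12832, 2023.

\bibitem{LP}
G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, Cambridge, 2017.

\bibitem{NZ}
X.~X.~Nguyen and H.~Zessin. Integral and differential characterizations of the Gibbs process. \emph{Math. Nachr.} \textbf{88} (1979), 105--115.

\bibitem{ST}
Y.~Sakihara and K.~Tsunoda. Moderate deviations and laws of the iterated logarithm for geometric functionals in the sparse regime. arXiv:2609.14923, 2026.

\end{thebibliography}

\end{document}
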